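\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\PRICE}{\mathsf{Price}}

\title{The Exact Subsidy of Envy-Free Orientations in Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fair division in multigraphs: the $n$ agents are vertices, the items are edges, and an item can be valued and received only by its two endpoints. Valuations are monotone, and each agent's largest marginal value is \$1. Li, Sun, Suzuki and Xing showed that the worst-case total subsidy needed for an envy-free orientation lies between $n-2$ and $n-1$, and asked for the exact value. We prove that for every $n\ge 2$ it equals
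\[
\max\Big\{\,n-2,\; n-1-\frac{k(k-1)}{2n}\,\Big\},\qquad k=\lceil n/2\rceil .
\]
Thus $n-2$ is the right answer exactly when $n\ge 9$, and for $3\le n\le 8$ neither of the earlier bounds is tight. An orientation and payments within this bound can be computed in polynomial time with value queries. We also show that any improvement on $n-1$ must sometimes pay an agent more than \$1.
\end{abstract}

\section{Introduction}

An allocation of indivisible items is envy-free (EF) if everyone likes her own share at least as much as any other share. Such allocations need not exist, but envy can be removed by paying the agents. Halpern and Shah \cite{HS19} asked how large this subsidy must be when every marginal value is at most $1$. For additive valuations the worst case is $n-1$ \cite{BDNSV20}. For monotone valuations the best known upper bound is $O(n\log n)$ \cite{DMS26}.

We consider the graph model of Christodoulou et al.\ \cite{CFKS23}, in which each item is an edge between the only two agents who care about it. An allocation that gives every edge to one of its endpoints is an \emph{orientation}. Li, Sun, Suzuki and Xing \cite{LSSX25} introduced subsidies to this model. Their main theorem states that a total of $n-1$ suffices for every multigraph with monotone valuations. They also gave an instance that needs $n-2$, proved that $n-2$ suffices for simple graphs, and left the gap for multigraphs open. In this paper we close it for every number of agents.

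\subsection{Main results}

Throughout, let $k=\lceil n/2\rceil$ and
\[
F(n)=\max\Big\{\,n-2,\; n-1-\frac{k(k-1)}{2n}\,\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$. Every multigraph instance with $n$ agents and monotone valuations, normalized as in \eqref{eq:model}, has an EF orientation with total subsidy at most $F(n)$. It can be computed in polynomial time using value queries. Conversely, there is an instance in which every EF orientation has total subsidy at least $F(n)$.
\end{theorem}

Table~\ref{tab:results} lists the values. For $n\ge9$ we have $k(k-1)\ge4k\ge2n$, so $F(n)=n-2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
Number of agents & 2 & 3 & 4 & 5 & 6 & 7 & 8 & $n\ge9$\\
\hline
Upper bound in \cite{LSSX25} & 1 & 2 & 3 & 4 & 5 & 6 & 7 & $n-1$\\
Exact value (Theorem~\ref{thm:main}) & 1 & $\frac53$ & $\frac{11}4$ & $\frac{17}5$ & $\frac92$ & $\frac{36}7$ & $\frac{25}4$ & $n-2$\\
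\hline
\end{tabular}
\caption{Worst-Case Subsidy for Multigraphs and Monotone Valuations}
\label{tab:results}
\end{table}

The algorithm of \cite{LSSX25} pays each agent at most \$1. Under that restriction $n-1$ cannot be improved (Proposition~\ref{prop:dollar}), so our algorithm has to use larger individual payments.

The idea is to view each payment as a common allowance minus a price. We split the items between each two adjacent agents and make these splits more and more uneven. Either two agents can be left unpaid, which gives $n-2$, or almost every agent meets a split that cannot be pushed further. From these splits we extract $k-1$ \emph{triggers}. Roughly, a trigger $1+\eta$ contributes $\eta$ to the prices now, and $1+\eta$ once the allowance is raised to $1+\eta$. We try the initial allowance and each trigger. An averaging argument shows that one of these $k$ outcomes is cheap enough.

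\subsection{Related works}

\paragraph{Graph Orientation}
Christodoulou et al.\ \cite{CFKS23} introduced the model to study envy-freeness up to any item. Existence and complexity questions for orientations without money are treated further in \cite{DEGK24,KNPSV25}. The closest work to ours is \cite{LSSX25}, which also proves a bound of $n/2$ for additive valuations. We use three ideas from that paper: measuring values against the best of an agent's less preferred halves, giving a contested half to the agent with the larger excess, and giving one agent all her incident edges. Example~\ref{ex:large} is also theirs.

\paragraph{Fair Division with Subsidy}
Outside the graph model, a total of $n-1$ suffices for dichotomous valuations \cite{BKNS22} and for additive goods and chores \cite{LMS26}. For monotone valuations, the quadratic bounds of \cite{BDNSV20,KMSTY24} were improved to $O(n^{3/2}\sqrt{\log n})$ in \cite{DS26} and to $O(n\log n)$ in \cite{DMS26}. The translation between subsidies and prices is standard in assignment markets \cite{SS71} and is used in \cite{DS26}. Exchanging one dollar of subsidy for one more item is a basic step in \cite{DMS26}. Our initial splits are a form of discrete cut-and-choose on a path \cite{BCFIMPVZ22}.

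\section{Preliminaries}

Let $G=(N,E)$ be a loopless multigraph with $|N|=n$. We write $E_i$ for the edges at agent $i$ and $E_{i,j}$ for the edges between $i$ and $j$. A nonempty set $E_{i,j}$ is called a \emph{pair}, with endpoints $i$ and $j$. Agent $i$ has a valuation with $v_i(\emptyset)=0$ and $v_i(X)=v_i(X\cap E_i)$. We assume that
\begin{equation}\label{eq:model}
0\le v_i(X\cup\{e\})-v_i(X)\le1\quad\text{for all }X,e,\qquad\text{and}\qquad v_i(E_i)\ge1 .
\end{equation}
The normalization of \cite{LSSX25}, that each agent's largest marginal value equals $1$, implies \eqref{eq:model}. Our lower bound instances satisfy this stronger normalization. If the condition $v_i(E_i)\ge1$ is dropped, one edge and $n-2$ isolated agents already require $n-1$.

An \emph{orientation} is a partition $\mathbf A=(A_1,\dots,A_n)$ of $E$ with $A_i\subseteq E_i$. It is EF with payments $p_i\ge0$ if $v_i(A_i)+p_i\ge v_i(A_j)+p_j$ for all $i,j$. Its \emph{total subsidy} is $\sum_ip_i$. We write $x^+=\max\{x,0\}$.

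\paragraph{Priced Orientation}
A \emph{priced orientation with cap $t$} consists of an orientation $\mathbf A$, \emph{thresholds} $u_i\ge0$ and \emph{prices} $s_i\in[0,t]$ such that
\begin{align}
v_i(A_i)-u_i&\ge s_i&&\text{for all }i,\label{eq:own}\\
v_i(A_j)-u_i&\le s_j&&\text{for all }i\ne j.\label{eq:other}
\end{align}
We call $v_i(X)-u_i$ the \emph{excess} of $i$ on $X$, and $\sum_is_i$ the \emph{revenue}. Condition \eqref{eq:other} is automatic for non-adjacent agents. The payments $p_i=t-s_i$ make $\mathbf A$ envy-free, and
\[
\text{total subsidy}=nt-\text{revenue}.
\]
A \emph{shortcut} is a priced orientation with cap $t\le1$ and revenue at least $2t$. Its subsidy is at most $n-2$, so the algorithm stops whenever it finds one.

\subsection{Algorithmic Components}

A \emph{split} of a pair is a partition $(P,Q)$ of it into two possibly empty \emph{sides}. To \emph{assign} the pair is to give one side to each endpoint. A \emph{profile} specifies a split of every pair. The \emph{base} of agent $i$ in a profile is
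\[
b_i=\max\big\{\min\{v_i(P),v_i(Q)\}:\ (P,Q)\text{ is the split of a pair at }i\big\}.
\]
However the pairs are assigned, $i$ is \emph{guaranteed} a value of at least $b_i$. Also, if $u_i\ge b_i$, then $i$ has positive excess on at most one side of each pair.

\paragraph{Completion}
An assignment of a pair is \emph{stable} if, on each side, the excess of the non-receiver is at most the positive part of the excess of the receiver. The next lemma restates the allocation rule of \cite{LSSX25} in terms of prices.

\begin{lemma}\label{lem:complete}
Fix a profile, thresholds, and prices in $[0,t]$. Suppose that some pairs are already assigned and satisfy \eqref{eq:other}. Suppose that in each remaining pair, each endpoint has positive excess on at most one side, and no side has excess above $t$ for both endpoints. Then each remaining pair has a stable assignment.

Choose any stable assignments. Suppose that each agent $i$ either already held a set of excess at least $s_i$, or has $s_i=0$ and ends with value at least $u_i$. For every newly assigned side, raise the receiver's price, if necessary, to the minimum of $t$ and her excess on that side. The result is a priced orientation with cap $t$.
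\end{lemma}

\begin{proof}
If both endpoints have positive excess on the same side, give it to one with the larger excess. Otherwise give each endpoint the side, if any, on which her excess is positive. This is stable. In a stable assignment, a positive excess of a non-receiver is at most the receiver's excess, and hence at most $t$. This gives \eqref{eq:other}. Condition \eqref{eq:own} follows from monotonicity.
\end{proof}

\paragraph{Advancing a Split}
Order the edges of each pair. We only use splits $(P,Q)$ in which $P$ is a prefix. If $Q\neq\emptyset$, \emph{advancing} the pair moves the first edge of $Q$ to $P$. We denote the result by $(P',Q')$.

\begin{lemma}\label{lem:initial}
There is an initial profile, computable in polynomial time, with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item In each pair, some endpoint's values for the two sides differ by at most $1$.
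\item In any sequence of advances from this profile, $\min\{v_i(P),v_i(Q)\}$ never increases for any pair and endpoint $i$. Once a pair has been advanced, both endpoints weakly prefer its prefix.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(P_a,Q_a)$ be the split of $E_{i,j}$ with $|P_a|=a$. Let $a$ be the least index with $v_i(P_a)\ge v_i(Q_a)$. If $a\ge1$ and $v_i(P_{a-1})\ge v_i(Q_a)$, put $a_i=a-1$. Then $0\le v_i(Q_{a-1})-v_i(P_{a-1})\le1$. Otherwise put $a_i=a$, and then $0\le v_i(P_a)-v_i(Q_a)\le1$. In both cases the smaller of the two values is non-increasing from position $a_i$ on, and $i$ weakly prefers the prefix at all later positions. Define $a_j$ likewise and start at position $\max\{a_i,a_j\}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first recall the instance that requires $n-2$.

\begin{example}[Li et al.\ \cite{LSSX25}]\label{ex:large}
Let $n\ge4$ and let $G$ be the disjoint union of $K_2$ and $K_{n-2}$. Put $v_i(X)=1$ if $E_i\subseteq X$, and $v_i(X)=0$ otherwise. The agent of $K_2$ who misses the edge must be paid at least $1$. Hence so must every agent of value $0$. At most one agent in each clique has positive value, so the subsidy is at least $n-2$.
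\end{example}

For $n\le 8$ the next instance requires more.

\begin{example}\label{ex:small}
Take $k$ pairs, numbered $0,\dots,k-1$, that cover all agents. They are vertex-disjoint, except that for odd $n$ two of them share one agent. Pair $0$ is a single edge worth $1$ to both endpoints. Pair $j\ge1$ has three edges, and both endpoints value a subset of size $0,1,2,3$ at
\[
0,\quad 0,\quad j/n,\quad 1+j/n,
\]
respectively. The shared agent adds her values from her two pairs.

Consider an EF orientation with largest payment $t$. Each pair gives positive value to exactly one endpoint, its winner. Let $J$ be the number of pairs $j\ge1$ that go entirely to their winners. Then
\[
\sum_iv_i(A_i)=1+J+\frac{k(k-1)}{2n},
\]
and some pair gives its winner a value $w\ge1+J/n$. The loser $i$ of that pair has $v_i(A_i)+p_i\ge w$. If $v_i(A_i)=0$, then $t\ge w$. Otherwise $i$ is the shared agent and wins her other pair. The loser of that other pair has value $0$ and values $A_i$ as $i$ does, so again $t\ge w$. Finally, envy-freeness gives $v_i(A_i)+p_i\ge t$ for every agent $i$. Therefore
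\[
\sum_ip_i\ \ge\ nt-\sum_iv_i(A_i)\ \ge\ n-1-\frac{k(k-1)}{2n}.
\]
\end{example}

The two examples prove the lower bound in Theorem~\ref{thm:main}. A variant shows why payments above \$1 are needed.

\begin{proposition}\label{prop:dollar}
For every $n\ge2$ and $\eta\in(0,1)$, there is an instance in which every EF orientation with all payments at most $1$ has total subsidy at least $n-1-(k-1)\eta$.
\end{proposition}

\begin{proof}
Replace each $j/n$ by $\eta$ in Example~\ref{ex:small}. As there, $t$ is at least the value of any pair to its winner. So $t\le1$ forces $J=0$ and $t=1$, and the total value is $1+(k-1)\eta$.
\end{proof}

\section{Tight Upper Bound for Monotone Valuations and Multigraphs}\label{sec:upper}

We first choose a profile and cover the agents by stars. We then price each star, allowing some of its pairs to advance one more step. Finally we choose the cap.

\subsection{Choosing the Profile}

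Start with the initial profile and the thresholds $u_i=b_i$. Choose a side $B$ for which the smaller of its two endpoints' excesses is as large as possible. If this number is at most $0$, Lemma~\ref{lem:complete} gives a shortcut with cap $0$. So assume it is positive.

We call the pair of $B$ the \emph{top pair} and never advance it. In the initial profile and in each later one, let $y,z$ be its endpoints, named so that
\[
\mu:=v_y(B)-b_y\le v_z(B)-b_z .
\]
By Lemma~\ref{lem:initial}, $\mu$ never decreases as pairs advance, and $0<\mu\le1$. Each endpoint values the other side of the top pair at no more than her base. Put
\begin{equation}\label{eq:hat}
\hat b_i=v_i(B)-\mu\quad(i\in\{y,z\}),\qquad \hat b_i=b_i\quad(i\notin\{y,z\}).
\end{equation}
Then $\hat b_i\ge b_i$, with equality for every $i\neq z$. An agent is \emph{loud} if at threshold $\hat b_i$ she has excess above $\mu$ on some side. For $y$ and $z$ this means that $B$ is not a most valuable side. A profile is \emph{quiet} if nobody is loud.

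A pair other than the top pair is \emph{blocked} if it can be advanced and, after advancing it alone, both endpoints are loud and both have $P'$ as their unique most valuable side.

\begin{lemma}\label{lem:profile}
In polynomial time we find either a shortcut, or a quiet profile in which every agent outside $\{y,z\}$ is an endpoint of a blocked pair.
\end{lemma}

\begin{proof}
The shortcuts in this proof have cap $\mu$, use the thresholds $\hat b$ unless stated otherwise, and are finished by Lemma~\ref{lem:complete}.

Suppose that in the initial profile agent $i$ has excess above $\mu$ on a side $X$. By the choice of $B$, no side has excess above $\mu$ for both endpoints. Give $X$ to $i$ at price $\mu$. Give $B$ at price $\mu$ to $z$ if $i\ne z$, and to $y$ otherwise. This yields a shortcut. So we may assume that the initial profile is quiet.

Given a quiet profile, tentatively advance a pair other than the top pair, and recompute $b$, $\mu$ and $\hat b$. Only the two endpoints of this pair can be loud. If neither is, keep the advance. If the pair was blocked, undo the advance.

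In the remaining case, the loud agents (one or two) can choose distinct most valuable sides. These sides are not in the top pair. They lie in distinct pairs, because nobody has positive excess on $Q'$. Give each loud agent her side at price $\mu$, and raise her threshold until her excess on it is $\mu$. Now all excesses are at most $\mu$. At most one of $y,z$ was loud. Give $B$ at price $\mu$ to $z$ if she was not loud, and to $y$ otherwise. This yields a shortcut.

At most $|E|$ advances are kept. So, unless we find a shortcut, we reach a quiet profile in which every pair other than the top pair is blocked or has $Q=\emptyset$. Suppose that all pairs at some $i\notin\{y,z\}$ have $Q=\emptyset$. Then $b_i=0$ and $v_i(E_i)\ge1\ge\mu$. Giving $E_i$ to $i$ and $B$ to $z$, each at price $\mu$, yields a shortcut.
\end{proof}

We fix this profile and call its splits and sides \emph{current}. From now on $b_i$ denotes the base in this profile.

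\subsection{Covering the Agents by Stars}

Consider the graph of blocked pairs with $y$ and $z$ deleted. An inclusion-minimal edge cover of its non-isolated vertices is a family of vertex-disjoint stars, each with a center and at least one leaf. We call these stars \emph{ordinary}. By Lemma~\ref{lem:profile}, each isolated vertex has a blocked pair with $y$ or $z$, and we attach it there as a leaf. This gives two more stars, centered at $y$ and $z$, with $d\ge0$ leaves in total. We write $(P_l,Q_l)$ for the current split between a leaf $l$ and its center.

We now prune the stars of $y$ and $z$. We also name one of these two agents the \emph{keeper} $\kappa$, and the other $\bar\kappa$.

\medskip\noindent\emph{Case A: one of the two stars has at most one leaf.} Discard the star with fewer leaves, breaking a tie arbitrarily. Its center is the keeper.

\medskip\noindent\emph{Case B: both stars have at least two leaves.} Let $\rho$ be the maximum of
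\[
v_c(P_l)-\hat b_c-\big(v_l(P_l)-b_l\big)^+
\]
over $c\in\{y,z\}$ and the leaves $l$ of $c$. Since the profile is quiet, $\rho\le\mu$.
\begin{itemize}
\item If $\rho\le0$, let $\bar\kappa=y$. Choose a pair that attains $b_y$. If it belongs to the star of $y$, discard its leaf.
\item If $\rho>0$, let $\bar\kappa$ and $l^\circ$ be a center and a leaf that attain $\rho$, and discard $l^\circ$. Replace $\mu$ by $\mu-\rho$, and update $\hat b_y,\hat b_z$ by \eqref{eq:hat}.
\end{itemize}
In the second alternative, giving $P_{l^\circ}$ to $\bar\kappa$ is stable at the new thresholds $\hat b$. Indeed, her excess on it is $(v_{l^\circ}(P_{l^\circ})-b_{l^\circ})^+$. Her excess on $Q_{l^\circ}$ is at most $0$, because her excess on $P_{l^\circ}$ was positive before the update. We use this assignment whenever her threshold is $\hat b_{\bar\kappa}$.

Thus in Case B a pair outside the stars guarantees $\bar\kappa$ the value $\hat b_{\bar\kappa}$. Moreover,
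\begin{equation}\label{eq:caseB}
v_c(P_l)-\hat b_c\le\big(v_l(P_l)-b_l\big)^+\qquad\text{for every leaf $l$ of }c\in\{y,z\}.
\end{equation}

\begin{lemma}\label{lem:lower}
If $\mu$ is decreased in Case B, then either all excesses at the new thresholds $\hat b$ are at most the new $\mu$, or we find a shortcut.
\end{lemma}

The proof is in the appendix. From now on $\mu\in[0,1]$ is fixed, all excesses on current sides at the thresholds $\hat b$ are at most $\mu$, and we put
\[
\eps=1-\mu .
\]

\subsection{Pricing the Stars}

Every orientation below uses the current or the advanced split on each star pair, and the current split on all other pairs. Let $b'_i\le b_i$ be the base of $i$ after advancing all star pairs. By Lemma~\ref{lem:initial}(b), each such orientation guarantees $i$ the value $b'_i$. Put
\[
\beta_i=b'_i\quad(i\notin\{y,z\}),\qquad \beta_i=\hat b_i\quad(i\in\{y,z\}).
\]
A leaf $l$ is guaranteed $\beta_l$. In pricing her star pair we may therefore treat each side as worth at least $\beta_l$ to her, and we do so. This keeps \eqref{eq:own} valid and only strengthens \eqref{eq:other}.

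For a star with center $c$ and for each of its leaves $l$, define
\begin{gather*}
a_l=(v_l(P_l)-\beta_l)^+,\qquad q_l=(v_l(Q_l)-\beta_l)^+,\qquad a'_l=v_l(P'_l)-\beta_l,\\
g_l=v_c(P_l)-\beta_c,\qquad g'_l=v_c(P'_l)-\beta_c .
\end{gather*}
Both endpoints $i$ satisfy $v_i(Q'_l)\le b'_i$. Since the pair is blocked and marginal values are at most $1$,
\begin{equation}\label{eq:step}
\mu<a'_l\le a_l+1,\qquad g'_l\le g_l+1,\qquad q_l\le1 .
\end{equation}
For each star, put
\[
r=\max\Big\{0,\ \max_l\,(g_l-a_l)\Big\},\qquad
\sigma_l=\max\{0,\ a_l-q_l,\ g_l-r\},\qquad
T_l=\min\{1+\sigma_l,\ a'_l\}.
\]
Then $\sigma_l\le a_l$ and $T_l\ge\mu$. Informally, $\sigma_l$ is the price obtained from the current split, and $T_l$ the price obtained from the advanced split. If $r>0$, fix a leaf with $g_l-a_l=r$ and call it the \emph{anchor}. The anchor has $\sigma_l=a_l$ and $T_l=a'_l$. By \eqref{eq:caseB}, in Case B the stars of $y$ and $z$ have $r=0$.

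\paragraph{Plans}
A \emph{plan} for a star consists of a set $U$ of leaves whose pairs are advanced, and a number $\pi_l$ for each leaf. It determines
\begin{equation}\label{eq:theta}
\theta=\max\Big(\{\theta_0\}\cup\{g'_l-a'_l:l\in U\}\cup\{g_l-\pi_l:l\notin U\}\Big).
\end{equation}
Here $\theta_0=0$, with one exception. For the star of $\bar\kappa$ in Case A, when $U\ne\emptyset$, we put
\[
\theta_0=\mu-\mu',\qquad\text{where}\quad \mu'=\min_{i\in\{y,z\}}\big(v_i(B)-b'_i\big)\in[\mu,1].
\]
So always $-\eps\le\theta_0\le0$. We require
\[
\max\{\mu,\ g'_l-\theta\}\le\pi_l\le a'_l\quad(l\in U),\qquad\qquad \pi_l=\sigma_l\quad(l\notin U).
\]
The last requirement may be relaxed for at most one \emph{exceptional} leaf in the whole graph. Its star must have $U\neq\emptyset$, and it must satisfy $\sigma_l\le\pi_l\le a_l$ and $g_l-\pi_l=\theta$.

Every $l\notin U$ has $g_l-\pi_l\le r$. Hence, if $\theta>r$, the maximum in \eqref{eq:theta} is attained only by leaves in $U$. If $U=\emptyset$, then $\theta=r$.

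\paragraph{Procedure $\PRICE$}
The input is a cap and a plan for each star. All prices start at $0$. Giving one side of a pair to an agent means giving the other side to the other endpoint.
\begin{enumerate}
\item \emph{Thresholds.} A center $c$ gets $\beta_c+\theta$. A leaf $l$ gets $\beta_l+a'_l-\pi_l$ if $l\in U$, and $\beta_l+a_l-\pi_l$ otherwise. In Case A the keeper gets $\beta_\kappa+\min\{\theta,0\}$, where $\theta$ belongs to the star of $\bar\kappa$. Every other agent $i$ gets $b_i$.

\item \emph{Top pair.} In Case A, consider the star of $\bar\kappa$ and sell $B$ at price $\mu-\min\{\theta,0\}$. If $\theta>\theta_0$, it goes to the keeper. If $\theta=\theta_0$, then $y$ and $z$ have the same excess on $B$, and one of them is guaranteed her threshold: it equals her base $b_i$ if $U=\emptyset$, and $b'_i$ otherwise. Then $B$ goes to the other one.

In Case B, give $B$ to the keeper. If $\theta=0$ in her star, set her price to $\mu$.

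\item \emph{First leaf.} In each star with $\theta>\theta_0$, take a leaf $l$ that attains \eqref{eq:theta}. If $l\in U$, give $P'_l$ to the center at price $\pi_l$. If $l\notin U$, give $Q_l$ to an endpoint with the larger excess on it, at a price equal to that excess, and give $P_l$ to the other endpoint at price $\pi_l$.

\item \emph{Other leaves, one at a time.} If $l\in U$, give $P'_l$ to $l$ at price $\pi_l$. If $l\notin U$, let $s$ be the present price of the center $c$, and let $x_l,x_c$ be the excesses of $l,c$ on $Q_l$.
\begin{enumerate}
\item If $x_l\le\max\{s,x_c\}$, give $P_l$ to $l$ at price $\pi_l$, and set the price of $c$ to $\max\{s,x_c\}$.
\item Otherwise give $Q_l$ to $l$ at price $x_l$, and set the price of $c$ to $\max\{s,\pi_l\}$.
\end{enumerate}

\item Assign the remaining pairs by Lemma~\ref{lem:complete}.
\end{enumerate}

The \emph{yield} of a plan is $\sum_l\pi_l$. For the keeper's star in Case B, when $\theta>0$, we instead define it as $\sum_l\pi_l-\mu$.

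\begin{lemma}\label{lem:valid}
Suppose that no pair is advanced, or that $\sigma_l\le\mu$ for all leaves. Suppose that at the thresholds of Step~1, all excesses on $B$ and on the sides used in star pairs are at most $t$. Suppose also that at most one agent has an excess above $t$ on a side of another pair. Then $\PRICE$ returns a priced orientation with cap $t$, and its revenue is at least $\mu$ plus the total yield.
\end{lemma}

\begin{proof}
Every threshold is at least $b'_i$. So nobody has positive excess on a side $Q'_l$ or on the side opposite $B$. Also, each endpoint of a pair outside the stars has positive excess on at most one of its sides. A leaf has excess $\pi_l$ on the prefix used in her star pair, and her center has excess at most $\pi_l$ on it. A leaf $l\notin U$ has excess $x_l=q_l-a_l+\pi_l\ge0$ on $Q_l$.

We first check that \eqref{eq:own} is ensured for each center after Step~3. If $\theta=\theta_0$, she is guaranteed her threshold at price $0$, or she holds $B$ at a price equal to her excess. If $\theta>\theta_0$, she receives in Step~3 a side at a price equal to her excess on it. When the leaf of Step~3 is in $U$, the plan forces $\pi_l=a'_l$. That leaf then has threshold $\beta_l$, which she is guaranteed. Every other leaf pays her excess on the side she receives.

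If $\theta>r$, the leaf of Step~3 is in $U$, so the center's price is $a'_l>\mu$. In particular, this gives \eqref{eq:other} on the top pair in Case B when the keeper has $\theta>0$. In all other cases \eqref{eq:other} on the top pair follows directly from Step~2. On star pairs it follows from the excesses computed above and the comparisons made in Steps~3 and~4.

Step~4(a) preserves \eqref{eq:own} for the center. For Step~4(b) we need $\pi_l\le s$ or $g_l-\theta=\pi_l$. An exceptional leaf satisfies the latter. For any other leaf, $x_l>0$ gives $\pi_l=\sigma_l>a_l-q_l$. So $\pi_l=0\le s$, or $\pi_l=g_l-r$. In the second case $\theta\ge r$. Then either $\theta=r$ and $g_l-\theta=\pi_l$, or $\theta>r$ and $s>\mu\ge\sigma_l$.

Every positive price set so far is an excess of its owner, so it is at most $t$. Hence Lemma~\ref{lem:complete} applies. Each leaf increases the revenue by at least $\pi_l$; in Step~4(b) this is because $x_l+\max\{s,\pi_l\}\ge s+\pi_l$. Step~2 contributes at least $\mu$, except in the one case where $\mu$ was subtracted from the yield.
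\end{proof}

Step~1 can put thresholds below the current bases, so the bound on the excesses needs an argument.

\begin{lemma}\label{lem:base}
Let $U=\emptyset$ in every star. Either all excesses on current sides at the thresholds of Step~1 are at most $\mu$, or we find a shortcut in polynomial time.
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$ and $i\notin\{y,z\}$, replace $\beta_i$ by $(1-\lambda)b_i+\lambda b'_i$, and recompute $a_l,q_l,g_l,r,\sigma_l$ and the thresholds. No pair is advanced, so these values are still guaranteed. By \eqref{eq:caseB}, the stars of $y,z$ in Case B still have $r=0$. Thus Lemma~\ref{lem:valid} holds for every $\lambda$, with the same proof.

The excesses of $y$ and $z$ are at most $\mu$ for all $\lambda$. At $\lambda=0$ all thresholds are at least $\hat b$, so all excesses are at most $\mu$. Suppose that some excess is above $\mu$ at $\lambda=1$. By continuity, for some $\lambda$ the largest excess of an agent outside $\{y,z\}$ is exactly $\mu$. This largest excess is piecewise linear in $\lambda$ with polynomially many pieces, so we can find such a $\lambda$.

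Run $\PRICE$ for this $\lambda$ with cap $\mu$. The holder of $B$ has price $\mu$ and excess $\mu$ on $B$. Let $i\notin\{y,z\}$ have excess $\mu$ on a side $X$. If $i$ holds $X$, raise her price to $\mu$. Otherwise the holder of $X$ has price $\mu$ by \eqref{eq:other}. In either case we have a shortcut, unless one agent holds both $X$ and $B$. If so, swap the two sides of the pair of $X$ and give $i$ the price $\mu$. Condition \eqref{eq:own} holds for these two agents through $X$ and $B$. Condition \eqref{eq:other} holds because both have price $\mu$ and no excess is larger.
\end{proof}

We assume the first alternative from now on. In particular, $\sigma_l\le\mu$ for every leaf.

\begin{lemma}\label{lem:cap}
The hypotheses of Lemma~\ref{lem:valid} hold in each of the following cases.
\begin{enumerate}[label=(\alph*),nosep]
\item The cap $t$ is at least $1$, and $\pi_l\le t$ for every advanced leaf.
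\item The cap is $t=\mu$, every advanced leaf has $\pi_l=\mu$, no leaf is exceptional, and every star has $\theta\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both endpoints of an advanced pair have excess at most $\pi_l\le t$ on $P'_l$. The pair is blocked, so their excesses on current sides of their other pairs are smaller. In Case A the keeper's largest excess is on $B$. It is at most $\mu'\le1$ in (a), and equals $\mu$ in (b). Every other agent, except an exceptional leaf, has the same threshold as in Lemma~\ref{lem:base}, so her excesses are at most $\mu$. An exceptional leaf has the same excess on $P_l$ as her center, and excess at most $q_l\le1$ on $Q_l$.
\end{proof}

\subsection{Extracting Triggers}

A \emph{level} is a number $t\ge\mu$, or $t=-\infty$. A plan is \emph{available} at level $t\ge\mu$ if $\pi_l\le t+\eps$ for all $l\in U$. At level $-\infty$ only the plan with $U=\emptyset$ is available. By Lemma~\ref{lem:cap}, available plans can be run with cap $t+\eps\ge1$ at level $t\ge\mu$, and with cap $\mu$ at level $-\infty$.

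For a number $T\ge\mu$, called a \emph{trigger}, define
\[
w_T(t)=\begin{cases}T-1&\text{if }t<T,\\ T&\text{if }t\ge T.\end{cases}
\]
A star \emph{supports} a list of triggers if at every level $t$ it has an available plan, without an exceptional leaf, whose yield is at least the sum of $w_T(t)$ over the list.

\begin{lemma}\label{lem:easy}
Consider a star other than the keeper's star in Case B. Let $L$ be a set of its leaves that avoids the anchor, or consists of the anchor alone. Then the star supports $(T_l)_{l\in L}$, with a further $\sum_{l\notin L}\sigma_l$ to spare at every level.

The keeper's star in Case B has a leaf $l_0$ such that it supports $(T_l)_{l\in L}$ for every set $L$ of leaves that avoids $l_0$.
\end{lemma}

\begin{proof}
At level $t$ let $U=\{l\in L:T_l\le t\}$. We claim that $g'_l-\theta^+\le T_l$ for each $l\in U$. By \eqref{eq:theta} we have $g'_l-\theta\le a'_l$, which proves the claim if $l$ is the anchor. If $U$ avoids the anchor, or there is no anchor, then $\theta^+\ge r$. So also $g'_l-\theta^+\le1+g_l-r\le1+\sigma_l$, and the claim follows.

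For $l\in U$ put
\begin{equation}\label{eq:pi}
\pi_l=\max\{T_l,\ g'_l-\theta\}.
\end{equation}
This defines a plan. Since $\theta\ge\theta^+-\eps$, we have $T_l\le\pi_l\le T_l+\eps$, so the plan is available. Each leaf outside $U$ contributes $\sigma_l\ge T_l-1$. This proves the first statement.

In the keeper's star $r=0$. So $\theta>0$ only if $U$ contains a leaf with $g'_l>a'_l$. Let $l_0$ be such a leaf with the smallest $T_l$, or any leaf if there is none. Add $l_0$ to $U$ whenever $U$ contains such a leaf, and use \eqref{eq:pi}. The plan is still available, and $\pi_{l_0}\ge\mu$ makes up for the subtracted $\mu$.
\end{proof}

We need one trigger for every two agents. Lemma~\ref{lem:easy} falls short of this only for stars with two leaves and an anchor.

\begin{lemma}\label{lem:hard}
Consider a star with two leaves $1,2$, where $1$ is the anchor. Then we find a shortcut, or the star supports $(T_1,T_2)$, or there are numbers $\alpha\ge\mu$, $\delta>0$ and $T>\alpha+\delta$ with the following property. At every level $t$ the star has
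\begin{enumerate}[label=(\alph*)]
\item an available plan, without an exceptional leaf, of yield at least $w_\alpha(t)+w_T(t)-\sigma_1$;
\item an available plan, possibly with an exceptional leaf, of yield at least $w_\alpha(t)+w_T(t)+\varphi(t)$, where
\begin{equation}\label{eq:phi}
\varphi(t)=\begin{cases}0&\text{if }t<\alpha,\\ \min\{2(t-\alpha)-\delta,\ \delta\}&\text{if }t\ge\alpha.\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\vartheta=\max\{0,\,g'_1-a'_1,\,g'_2-a'_2\}$ and $T=g'_2-\vartheta\le a'_2$. For $U=\{1,2\}$ we have $\theta^+=\vartheta$. So \eqref{eq:pi} gives a plan that is available from level $\max\{T_1,T_2,T\}$ on and has yield at least $T_1+\max\{T_2,T\}$. If $T\le\max\{T_1,T_2\}$, this plan and those of Lemma~\ref{lem:easy} show that the star supports $(T_1,T_2)$.

Assume that $T>\max\{T_1,T_2\}$. Then $T_2<a'_2$, so $T_2=1+\sigma_2$. Put
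\[
\delta=T-T_2>0,\qquad \alpha=T_1-\delta .
\]
Note that $T>T_1=\alpha+\delta$. For $x\in[0,\delta]$, take $U=\{1\}$ and $\pi_2=\sigma_2+x$. By \eqref{eq:step}, we have $\pi_2\le T-1\le a_2$ and
\[
g_2-\pi_2\ \ge\ g'_2-1-\sigma_2-x\ =\ \vartheta+\delta-x\ \ge\ \vartheta .
\]
Hence $\theta=g_2-\pi_2\ge0$. Since $g'_1-\vartheta\le a'_1=T_1$, it follows that $g'_1-\theta\le\alpha+x$. So every $\pi_1$ with $\max\{\mu,\alpha+x\}\le\pi_1\le T_1$ gives a plan. Leaf $2$ is exceptional only if $x>0$.

If $\alpha<\mu$, take $x=0$ and $\pi_1=\mu$, and advance nothing in the other stars. Lemmas~\ref{lem:valid} and~\ref{lem:cap}(b) give a shortcut. So assume that $\alpha\ge\mu$. We use the identity $\alpha+T-1=T_1+\sigma_2$ in three ranges of $t$.
\begin{itemize}
\item If $t<\alpha$, the plan with $U=\emptyset$ yields $\sigma_1+\sigma_2\ge\alpha+T-2$.
\item If $t\ge T$, the plan with $U=\{1,2\}$ yields at least $T_1+T=\alpha+T+\delta$.
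\item Let $\alpha\le t<T$. For (a), take $x=0$ and $\pi_1=\min\{T_1,t+\eps\}$. Then $\pi_1\ge\min\{T_1,1\}\ge T_1-\sigma_1$, so the yield is at least $\alpha+T-1-\sigma_1$. For (b), take $x=\min\{t-\alpha,\delta\}$ and $\pi_1=\alpha+x$. The yield is $\alpha+\sigma_2+2x=\alpha+T-1+\varphi(t)$.\qedhere
\end{itemize}
\end{proof}

We call a star \emph{hard} if it falls under the third alternative of Lemma~\ref{lem:hard}.

\begin{lemma}\label{lem:triggers}
Let $h=k-1$. Unless we find a shortcut, we obtain triggers $\tau_1\le\dots\le\tau_h$ and a function $\varphi$ such that, at every level $t$, there are available plans with at most one exceptional leaf in all and with total yield at least
\[
\sum_{j=1}^hw_{\tau_j}(t)+\varphi(t).
\]
Either $\varphi=0$, or $\varphi$ has the form \eqref{eq:phi}, where $\alpha$ is one of the triggers and $\tau_h>\alpha+\delta$.
\end{lemma}

\begin{proof}
Suppose there are $H$ hard stars. Call the $\lceil H/2\rceil$ of them with the smallest $\sigma_1$ \emph{double}, and give each of these its two triggers $\alpha,T$. Give every other hard star the single trigger $T_2$. So hard stars have at least $3/2$ triggers on average. Give all remaining stars as many triggers as Lemmas~\ref{lem:easy} and~\ref{lem:hard} allow.

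Consider an ordinary star, or the star of $\bar\kappa$ in Case A, and suppose it has $e\ge1$ leaves and is not hard. It has $e$ triggers if $e\le2$, and at least $e-1$ if $e\ge3$. In either case it has at least $(e+1)/2$, and hard stars meet this bound on average. In Case A, either $d=0$, or the star of $\bar\kappa$ has $e\ge1$ and $d\le e+1$. In Case B, the stars of $y$ and $z$ together have at least $d-2\ge d/2$ triggers. Hence there are at least $(n-2)/2$ triggers, and so at least $h$.

We reduce their number to exactly $h$, one at a time. To do so, we turn the double star with the largest $\sigma_1$ into one with the single trigger $T_2$, or we drop a trigger from a star that is not double. Lemma~\ref{lem:easy} covers the shortened lists.

If double stars remain, use Lemma~\ref{lem:hard}(b) for one of them and Lemma~\ref{lem:hard}(a) for the others. Each of the others falls short by at most its $\sigma_1$. They are no more numerous than the hard stars that are not double. By Lemma~\ref{lem:easy}, each of the latter has its own $\sigma_1$ to spare, and this amount is at least as large.
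\end{proof}

\subsection{Choosing the Cap}

The last ingredient is an inequality about real numbers, proved in the appendix. When $\varphi=0$, it follows by averaging $C_0$ with weight $1-h/n$ and each other $C_j$ with weight $1/n$.

\begin{lemma}\label{lem:average}
Let $2h\le n-1$, $\mu\in[0,1]$ and $\eps=1-\mu$. Let $\tau_1\le\dots\le\tau_h$ and $\varphi$ have the form stated in Lemma~\ref{lem:triggers}. Put $W=\sum_j(\tau_j-1)$ and
\[
C_0=(n-1)\mu-W,\qquad C_j=n(\tau_j+\eps)-\mu-W-j-\varphi(\tau_j)\quad(1\le j\le h).
\]
Then $\min_{0\le j\le h}C_j\le n-1-\frac{h(h+1)}{2n}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was proved in Section~\ref{sec:lower}. For the upper bound, carry out the constructions above. If a shortcut is found, its subsidy is at most $n-2\le F(n)$.

Otherwise take the triggers of Lemma~\ref{lem:triggers} and run $\PRICE$ at the levels $-\infty,\tau_1,\dots,\tau_h$. At level $-\infty$ the cap is $\mu$ and the revenue is at least $\mu+W$, so the subsidy is at most $C_0$. At level $\tau_j$ the cap is $\tau_j+\eps$ and the revenue is at least $\mu+W+j+\varphi(\tau_j)$, so the subsidy is at most $C_j$. Since $2h=2k-2\le n-1$, Lemma~\ref{lem:average} shows that the cheapest of these outcomes has subsidy at most $n-1-\frac{k(k-1)}{2n}\le F(n)$.

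The algorithm queries only prefixes and suffixes of pairs. Lemmas~\ref{lem:profile} and~\ref{lem:base} take polynomial time, the stars and plans are given explicitly, and $\PRICE$ is run $O(n)$ times. So the total running time is polynomial.
\end{proof}

\section{Conclusion}

We have determined the worst-case subsidy of envy-free orientations in multigraphs with monotone valuations, for every number of agents. For $n\ge 9$, parallel edges do not raise the worst case above the value $n-2$ for simple graphs. For $3\le n\le8$ they do. Our argument relies on each item having only two interested agents. Without this restriction, it remains open whether a linear total subsidy suffices for monotone valuations.

\appendix

\section{Missing Proofs from Section~\ref{sec:upper}}

\subsection{Proof of Lemma~\ref{lem:lower}}

\begin{proof}
In this proof $\mu$ denotes the old value. The thresholds of $y$ and $z$ rise by $\rho$, so their new excesses are at most $\mu-\rho$. Suppose that some agent $i\notin\{y,z\}$ has excess above $\mu-\rho$ on a side $X$.

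\medskip\noindent\emph{Case 1: we can choose $i$ and $X$ so that both endpoints of $X$ are outside $\{y,z\}$.} Use the old thresholds and the cap $\mu$. Give $B$ to the keeper at price $\mu$. Give $P_{l^\circ}$ to $\bar\kappa$ at a price equal to her excess on it. This price lies in $[\rho,\mu]$ and exceeds the excess of $l^\circ$. The profile is quiet, so Lemma~\ref{lem:complete} applies. The receiver of $X$ is a third agent, and her price is above $\mu-\rho$. The revenue is therefore above $2\mu$.

\medskip\noindent\emph{Case 2: no such choice exists.} Use the new thresholds and the cap $\mu-\rho$. No side has excess above the cap for both endpoints. Give $B$ to the keeper at price $\mu-\rho$. Apply Lemma~\ref{lem:complete}, using the stable assignment that gives $P_{l^\circ}$ to $\bar\kappa$. The other endpoint of $X$ is $y$ or $z$, whose excess is at most the cap. So $i$ receives $X$ and also has price $\mu-\rho$.

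\medskip
In both cases we obtain a shortcut.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:average}}

\begin{proof}
Let $\Gamma=n-1-\frac{h(h+1)}{2n}$, and suppose that every $C_j$ exceeds $\Gamma$. Put $f_0=C_0-\Gamma$ and
\[
f_j=n(\tau_j+\eps)-\mu-W-j-\Gamma\qquad(1\le j\le h).
\]
Then $f_0>0$, and $f_j>\varphi(\tau_j)$ for $j\ge1$. Using $\sum_j\tau_j=W+h$, we get
\begin{align*}
(n-h)f_0+\sum_{j=1}^hf_j&=n(n-1-h)\mu+nh(1+\eps)-n(n-1)\\
&=-n\eps(n-1-2h)\ \le\ 0 .
\end{align*}
Hence $\sum_{j\ge1}f_j<0$. If $\varphi=0$, this is already a contradiction.

Now let $\varphi$ be as in \eqref{eq:phi}. Let $\tau_a,\dots,\tau_{a+m-1}$ be the triggers in $[\alpha,\alpha+\delta)$. Then $\tau_a=\alpha$, $m\ge1$ and $a+m\le h$. At all other triggers $\varphi\ge0$, so $f_j>0$ there. It therefore suffices to prove that $\sum_{i=0}^mf_{a+i}\ge0$.

Put $D=n-2$. Since $2\le m+1\le h\le(n-1)/2$, we have $D>0$ and $2(m-1)\le D$. Write $f_a=\xi-\delta$, where $\xi>0$, and put $x_i=\tau_{a+i}-\alpha$. Then
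\begin{equation}\label{eq:f}
f_{a+i}=\xi-\delta+nx_i-i .
\end{equation}
For $1\le i<m$ we have $f_{a+i}>2x_i-\delta$. With \eqref{eq:f} this gives $x_i>(i-\xi)/D$, and hence $f_{a+i}>2(i-\xi)/D-\delta$. Summing,
\[
\sum_{i=0}^{m-1}f_{a+i}\ \ge\ \frac{m(m-1)}D-m\delta+\xi\Big(1-\frac{2(m-1)}D\Big)\ \ge\ \frac{m(m-1)}D-m\delta .
\]
Since $x_m\ge\delta$, we have $f_{a+m}>\varphi(\tau_{a+m})=\delta$. By \eqref{eq:f} we also have $f_{a+m}\ge\delta+D\delta-m$. Take the convex combination of these two bounds that puts weight $(m-1)/D$ on the second. This gives
\[
f_{a+m}\ \ge\ m\delta-\frac{m(m-1)}D .
\]
Adding the last two displays yields $\sum_{i=0}^mf_{a+i}\ge0$, which is the required contradiction.
\end{proof}

\end{document}
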